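\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem2}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\title{\textbf{On transitive groups of diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally compact group acting effectively and transitively on a connected manifold is a Lie group, so its flows already act transitively. We consider the same problem for closed groups of homeomorphisms or diffeomorphisms, and solve it in the negative: for every $n\geq4$ there is a closed, totally disconnected group of analytic diffeomorphisms acting transitively on $\R^n$. We then prove that a basic consequence of having flows holds regardless. A smooth map that is equivariant for any group of diffeomorphisms, transitive on the target, is a fiber bundle.
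\end{abstract}

\section{Introduction}

The solution of {\it Hilbert's fifth problem} explains why homogeneity tends to come with infinitesimal symmetries. For transitive actions it reads as follows.

\begin{theorem}[{\cite[\S 6.3]{mz}}]\label{thm:mz}
A second countable locally compact group acting continuously, effectively and transitively on a connected manifold is a Lie group.
\end{theorem}

In particular, the one-parameter subgroups, or {\it flows}, generate a transitive subgroup. The symmetry groups of foliations, symplectic forms or complex structures are often not locally compact, but they are closed in $\Diff(M)$, and it is natural to try this hypothesis instead. Ghys proposed a list of all the closed transitive groups of orientation-preserving homeomorphisms of the circle: the rotations, and the finite covers of $PSL_2(\R)$ and $\Homeo_+(S^1)$ \cite[Probl.4.4]{gh}. Giblin and Markovic confirmed the list for the groups that contain a non-constant path \cite{gm}. Whether such a path always exists can be asked on any manifold. We use the compact-open topology on $\Homeo(M)$, and the weak $C^\infty$ topology on $\Diff(M)$.

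\begin{question}[cf. \cite{gh,gm}]\label{q:main}
Let $G$ be a closed subgroup of $\Homeo(M)$ or $\Diff(M)$ acting transitively on a connected manifold $M$. Do the flows of $G$ act transitively? Does $G$ at least contain a non-constant path?
\end{question}

The papers just cited deal with the circle. For general $M$ we know of no earlier statement of the question, nor of a counter-example. We give two, in Thms. \ref{thm:counter} and \ref{thm:high}. They are made of entire functions with integral derivatives at the origin. Integrality disconnects the group, the maximum principle keeps it closed once the origin is out of sight, and an old rounding argument of Hurwitz \cite{hu} leaves enough freedom to move points at will.

These examples matter for the standard uses of homogeneity, the most common being local triviality of equivariant maps. Its usual proof needs continuous families of symmetries.

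\begin{theorem}[{\cite[Thm.A]{p}}]\label{thm:palais}
Let $\pi:E\to B$ be a continuous equivariant map between $G$-spaces. If each orbit map $G\to B$, $g\mapsto gb$, has a continuous local section around $b$, then $\pi$ is topologically locally trivial.
\end{theorem}

Our groups have no such sections. On compact foliated spaces one can often do without them, for Effros' theorem \cite{ef} provides symmetries uniformly close to the identity, see \cite{ch,ab}. Without compactness it gives no control at infinity, which is where a submersion fails to be a bundle \cite{m}. We show in Thm. \ref{thm:bundle} that in the smooth category no hypothesis on the group is needed. The proof attaches to every submersion some intrinsic meager sets of obstructions, which homogeneity forces to be empty, and then builds complete lifts of vector fields. Altogether we obtain the following.

\begin{theorem2}[\ref{thm:counter}, \ref{thm:high}, \ref{cor:equivariant}]\
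\begin{itemize}
\item[(i)] For every $n\geq4$ there is a closed, totally disconnected subgroup of $\Homeo(\R^n)$, consisting of analytic diffeomorphisms, that acts transitively. On $\C^m\setminus\{0\}$, $m\geq 2$, there is one that is $k$-transitive for every $k$.
\item[(ii)] If an abstract group acts by diffeomorphisms on manifolds $E$ and $B$, transitively on $B$, then every smooth equivariant map $E\to B$ is a smooth fiber bundle.
\end{itemize}
\end{theorem2}

Part (i) answers both halves of Q. \ref{q:main} in the negative, while (ii) gives a positive answer for the symmetry group of a submersion. Our counter-examples use non-compactness and two complex variables in an essential way. They do not decide the question for closed manifolds, or in dimensions below four.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Transitivity without flows}

We recall Hurwitz functions, show that they form a totally disconnected space and yet take arbitrary values away from the origin, and assemble them into our two counter-examples.

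\medskip

An entire function $f=\sum f_\alpha z^\alpha$ on $\C^m$ is {\bf Hurwitz} if all its derivatives at the origin $\alpha!f_\alpha$ lie in $\Z[i]$. We write $H_m$ for the set of Hurwitz functions with $f(0)=0$. Sums and products of Hurwitz functions are Hurwitz. By the chain rule, so is $f(g_1,\dots,g_m)$ whenever $f$ is Hurwitz and $g_j\in H_l$.

The topology of locally uniform convergence is given by the norms $\|f\|_R=\sup_\alpha|f_\alpha|R^{|\alpha|}$, $R>0$. Let $T_R$ be the torus $|z_1|=\dots=|z_m|=R$. For $\alpha\neq0$, the $\alpha$-th Fourier coefficient of $\re f$ on $T_R$ is $\frac12f_\alpha R^{|\alpha|}$, and therefore
\begin{equation}\label{eq:torus}
\|f\|_R\leq 2\sup_{T_R}|\re f|\qquad\text{if }f(0)=0.
\end{equation}

\begin{lemma}\label{lemma:hurwitz}
\begin{enumerate}[i)]
\item $H_m$ is closed in the space of entire functions, and it has a basis of sets that are both open and closed.
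\item Given distinct non-zero $a_1,\dots,a_k\in\C$ and any $c_1,\dots,c_k\in\C$, there is $f\in H_1$ with $f(a_j)=c_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coefficient $f\mapsto f_\alpha$ is continuous, and on $H_m$ it takes values in the closed discrete set $\Z[i]/\alpha!$. Hence $H_m$ is closed. The supremum defining $\|f\|_R$ is attained, so the open ball $\|f-g\|_R<\epsilon$ in $H_m$ is the intersection over $\alpha$ of the sets $|f_\alpha-g_\alpha|R^{|\alpha|}<\epsilon$. These are closed in $H_m$ by discreteness, which proves i).

For ii) we argue as in \cite{hu}. Take a polynomial $p$ with $p(0)=0$ and $p(a_j)=c_j$, put $q=\prod_j(1-z/a_j)$, and look for $f=p+qh$ with $h=\sum_{n\geq1}h_nz^n$. Since $q(0)=1$, the coefficient $f_n$ is $h_n$ plus a quantity depending only on $p,q,h_1,\dots,h_{n-1}$. Every complex number is at distance less than $1$ from $\Z[i]$, so we can choose recursively $|h_n|\leq1/n!$ such that $n!f_n\in\Z[i]$. Then $h$ is entire, $f\in H_1$ and $f(a_j)=c_j$.
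\end{proof}

A group of maps with components in $H_m$ fixes the origin. To get a transitive action on a Euclidean space we use logarithmic coordinates, which send the origin to infinity.

\begin{theorem}\label{thm:counter}
For every $n\geq 4$ there is a group $G$ of volume-preserving analytic diffeomorphisms of $\R^n$ that is transitive, totally disconnected, and closed in both $\Homeo(\R^n)$ and $\Diff(\R^n)$.
\end{theorem}

\begin{proof}
Write $\R^n=\C^2\times\R^l$ with coordinates $(u,v,t)$, and put $x=e^u$, $y=e^v$. Let $\mathcal S$ be the set of maps
$$F(u,v,t)=\big(u+f(x,y),\ v+g(x,y),\ t+\re h(x,y)\big),\qquad f,g\in H_2,\quad h\in(H_2)^l.$$
If $F'\in\mathcal S$ has data $(f',g',h')$, then $F\circ F'$ has data
$$(f',g',h')+(f,g,h)\circ(xe^{f'},ye^{g'}).$$
The exponential is Hurwitz, so $xe^{f'},ye^{g'}\in H_2$ and $F\circ F'\in\mathcal S$. Therefore the volume-preserving homeomorphisms $F$ such that $F,F^{-1}\in\mathcal S$ form a group $G$ of analytic diffeomorphisms.

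{\it $G$ is closed and totally disconnected:} The torus $T_R$ is the image under $(u,v)\mapsto(x,y)$ of a compact subset of $\C^2$. By \eqref{eq:torus}, if a sequence in $\mathcal S$ converges locally uniformly on $\R^n$, then its data are Cauchy for every norm $\|\cdot\|_R$. They then converge in $(H_2)^{l+2}$ by Lemma \ref{lemma:hurwitz} i). Conversely, convergence of the data implies $C^\infty$ convergence of the maps. Hence $\mathcal S$ is closed among continuous maps, the $C^0$ and $C^\infty$ topologies agree on it, and it is homeomorphic to the totally disconnected space $(H_2)^{l+2}$. Inversion is continuous in $\Homeo(\R^n)$ and preserving volume is a closed condition, so $G$ is closed in $\Homeo(\R^n)$, and a fortiori in $\Diff(\R^n)$.

{\it $G$ is transitive:} For $f,g\in H_1$ and $h\in(H_1)^l$, the shears
$$(u+f(y),v,t),\qquad(u,v+g(x),t),\qquad(u,v,t+\re h(x))$$
preserve volume, and their inverses are obtained by changing the sign of $f,g,h$. So they belong to $G$. Since $x$ and $y$ never vanish, Lemma \ref{lemma:hurwitz} ii) lets us change each of the coordinates $u,v,t$ of a given point arbitrarily, keeping the other two fixed.
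\end{proof}

The previous action commutes with the translations by $2\pi i\Z^2$, so it is not 2-transitive. If we simply delete the origin then we can move any finite set. The use of shears for this purpose goes back to \cite{rr}.

\begin{theorem}\label{thm:high}
Let $m\geq2$ and $M=\C^m\setminus\{0\}$. The group $G$ of holomorphic automorphisms $F$ of $\C^m$ such that $F,F^{-1}\in(H_m)^m$ is closed in $\Homeo(M)$ and $\Diff(M)$, totally disconnected, and $k$-transitive on $M$ for every $k$.
\end{theorem}

\begin{proof}
The tori $T_R$ lie in $M$. By \eqref{eq:torus}, if $F_j\in G$ converge in $\Homeo(M)$ then both $F_j$ and $F_j^{-1}$ converge in $(H_m)^m$, and their limits are mutually inverse. Hence $G$ is closed, and it embeds topologically in $(H_m)^m$.

Let $\lambda\neq0$ be a linear form with integer coefficients, and let $v_1,\dots,v_{m-1}\in\Z^m$ be a basis of $\ker\lambda$. For $f_r\in H_1$, the shear $z\mapsto z+\sum_rf_r(\lambda(z))v_r$ belongs to $G$. If $\lambda$ takes distinct non-zero values on $z_1,\dots,z_k$, then by Lemma \ref{lemma:hurwitz} ii) such a shear can add to each $z_j$ any prescribed vector of $\ker\lambda$.

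Given distinct $z_1,\dots,z_k\in M$, the forms that fail this condition lie in finitely many hyperplanes, so there are two independent integral forms $\lambda,\mu$ that satisfy it. If $w_j$ is close to $z_j$, we can write $w_j-z_j=a_j+b_j$ with $a_j\in\ker\lambda$ and $b_j\in\ker\mu$ small. A first shear sends $z_j$ to $z_j+a_j$. The form $\mu$ still takes distinct non-zero values on these points, so a second shear sends them to $w_j$. Thus the orbits of $G$ on $k$-tuples of distinct points are open. The space of such tuples is connected, so there is only one orbit.
\end{proof}

In both examples the orbit maps $G\to M$ are open, by Effros' theorem \cite{ef}. Still, they have no continuous section over any arc, so Thm. \ref{thm:palais} does not apply to them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tubes as a sufficient condition}

We set up some preliminaries on compact tubes in a submersion, and then show that a submersion is a bundle as soon as it has large tubes over straight segments.

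\medskip

Manifolds are smooth, Hausdorff and second countable. Let $\pi:E\to B$ be a surjective submersion with fibers $E_b$. We denote by $K,K',N$ compact manifolds of the same dimension as the fibers, possibly disconnected and with boundary, and we write $K^\circ=K\setminus\partial K$.

A {\bf tube} with fiber $K$ over an open $U\subset B$ is a smooth map $\sigma:K\times U\to E$ such that each $\sigma_b=\sigma(\cdot,b)$ is an embedding into $E_b$. Its image $|\sigma|$ is closed in $\pi^{-1}(U)$ and proper over $U$, and $\sigma(K^\circ\times U)$ is open in $E$. The tube {\bf encloses} a set $C\subset E$ over $A\subset U$ if
$$C\cap\pi^{-1}(A)\subset\sigma(K^\circ\times A).$$
We write $\Emb(K)$ for the space of embeddings $K\to E$ with image in a single fiber, endowed with the $C^\infty$ topology, and $p:\Emb(K)\to B$ for the projection. If $C$ is closed in $\pi^{-1}(U)$ and proper over $U$, for instance a compact set or the image of a tube, we put
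$$\Emb(K,C)=\{e\in\Emb(K):\ p(e)\in U,\ C\cap E_{p(e)}\subset e(K^\circ)\}.$$

\begin{lemma}\label{lemma:basic}
\begin{enumerate}[i)]
\item Given $b\in B$ and $C\subset E$ compact, some tube encloses $C$ over $b$. A tube that encloses $C$ over a compact set $A$ does so over a neighborhood of $A$.
\item $\Emb(K)$ is second countable and has a basis of {\bf boxes}, namely opens that identify over $B$ with a product $\mathcal N\times V$, where $\mathcal N$ is path connected and $V\subset B$ is open. In particular $p$ is open.
\item $\Emb(K,C)$ is open in $\Emb(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a compact domain $K\subset E_b$ with $C\cap E_b\subset K^\circ$, and transport it along the rays of a chart using any Ehresmann connection. By compactness this gives a tube near $b$. The second claim of i) holds because $\pi(C\setminus\sigma(K^\circ\times U))$ is compact and misses $A$.

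Given $e\in\Emb(K)$ over $b$, take a tube $\sigma$ with fiber $K'$ over $V\ni b$ enclosing $e(K)$. The map $(f,c)\mapsto\sigma_c\circ f$ identifies an open neighborhood of $e$ with the product of $V$ and the space of embeddings $K\to K'^\circ$, which is locally path connected. This gives ii), second countability being inherited from $C^\infty(K,E)$.

If moreover $e\in\Emb(K,C)$, we can assume that $\sigma$ encloses $C$ over $V$, and use it to identify nearby fibers. Let $L\subset e(K^\circ)$ be a compact neighborhood of $C\cap E_b$. By properness $C\cap E_c\subset L$ for $c$ near $b$, and $L$ remains in the image of $K^\circ$ under $C^1$-small perturbations of $e$. This proves iii).
\end{proof}

In the rest of this section $B$ is open in $\R^d$, and {\bf segment} means compact straight segment.

\begin{lemma}\label{lemma:smoothing}
Let $C\subset E$ be compact and let $I\subset B$ be a segment. If $\Emb(K,C)\to B$ has a continuous section $b\mapsto e_b$ over $I$, then there is a tube over a neighborhood of $I$ that encloses $C$ over $I$.
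\end{lemma}

\begin{proof}
Embed $E$ in some $\R^D$. A fiberwise tubular neighborhood gives a smooth map $\rho$ into $E$, defined near the graph of $\pi$ in $\R^D\times B$, such that $\pi\rho(z,b)=b$ and $\rho(z,\pi(z))=z$. Take a finite smooth partition of unity $\varphi_i$ near $I$, supported in balls of radius $\delta$ centered at points $b_i\in I$, and put
$$\sigma(x,b)=\rho\Big(\sum_i\varphi_i(b)\,e_{b_i}(x),\ b\Big).$$
As $\delta\to0$ we have $\sigma_b\to e_b$ in the $C^\infty$ topology, uniformly in $b\in I$. Being an embedding is an open condition, and so is lying in $\Emb(K,C)$. Hence for small $\delta$ the map $\sigma$ is the required tube near $I$.
\end{proof}

Meigniez characterized bundles by an engulfing condition on compact sets \cite{m}. We need a version that only involves segments. To get complete vector fields we use infinitely many pairwise disjoint tubes, a technique due to del Hoyo \cite[Thm.3]{dh}, see also \cite[\S4]{dhdm}.

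\begin{theorem}\label{thm:segments}
Suppose that for every segment $I\subset B$ and every compact $C\subset E$ there is a tube over a neighborhood of $I$ that encloses $C$ over $I$. Then $\pi$ is a smooth fiber bundle.
\end{theorem}

\begin{proof}
We can assume that $Q=[-1,1]^d\subset B$, and trivialize $\pi$ over its interior. Fix a coordinate vector field $\partial_j$, and write $Q=P\times J$, where $J=[-1,1]$ is the $j$-th factor. By a {\it patch} we mean a compact set $A\subset P$, its base, together with a tube $\sigma$ defined near $A\times J$. Its {\it wall} is the compact set $\sigma(\partial K\times A\times J)$. The patch encloses $C$ if $\sigma$ does so over $A\times J$, and in that case its wall misses $C$. By the hypothesis and Lemma \ref{lemma:basic} i), every point of $P$ has a neighborhood that is the base of a patch enclosing a given compact $C$.

{\it Disjoint walls:} Given a compact polyhedron $P'\subset P$ and a compact $C\subset E$, we claim that there are finitely many patches enclosing $C$, with pairwise disjoint walls, whose bases cover a neighborhood of $P'$ in $P$. We use induction on $r=\dim P'$, starting with $P'=\emptyset$.

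Triangulate $P'$ so finely that each $r$-simplex $\Delta$ has a neighborhood $A_\Delta$ which is the base of a patch enclosing $C$. Let $C'$ be the union of $C$ and the walls of these patches. Apply the claim to $C'$ and the $(r-1)$-skeleton. We get new patches, whose walls miss $C'$, and whose bases cover an open $W$ containing that skeleton. The compact sets $\Delta\setminus W$ are pairwise disjoint, so we can shrink the $A_\Delta$ to pairwise disjoint compact neighborhoods of them. The shrunken patches together with the new ones prove the claim.

{\it A complete lift:} Let $C_n$ be an exhaustion of $E$ by compact sets. Using the claim for $P'=P$, choose recursively finite families $\mathcal F_n$ of patches, with disjoint walls and bases covering $P$, that enclose $C_n$ and all the walls of $\mathcal F_1,\dots,\mathcal F_{n-1}$. The walls of all the families are then pairwise disjoint and locally finite. Each tube $\sigma$ carries the lift $\sigma_*\partial_j$ of $\partial_j$, which extends to a lift near $|\sigma|$. By a partition of unity we obtain a lift $X_j$ of $\partial_j$ to $E$ that agrees with $\sigma_*\partial_j$ on each wall.

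Every wall is a union of integral curves of $X_j$ that run over entire segments $\{a\}\times J$. Let $z$ be a point over $\{a\}\times J$. Choose $n$ with $z\in C_n$, and a patch in $\mathcal F_n$ whose base contains $a$. The integral curve through $z$ starts inside the tube and cannot meet its wall. While it lies over $\{a\}\times J$ it therefore stays in the compact set $\sigma(K\times\{a\}\times J)$, so it is defined over the whole segment.

Writing $\phi^j$ for the flow of $X_j$, the map $(t,z)\mapsto\phi^d_{t_d}\cdots\phi^1_{t_1}(z)$ is a trivialization $(-1,1)^d\times E_0\to\pi^{-1}((-1,1)^d)$. Its inverse is obtained by flowing back.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Building tubes from homogeneity}

We study here how a sheaf of countable sets can fail to be locally constant, and apply this to the isotopy classes of embeddings into the fibers. This yields our second main result. We close with its consequences for groups and foliations.

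\medskip

Let $U\subset\R^d$ be open, and let $q:S\to U$ be a local homeomorphism, where $S$ is second countable but perhaps not Hausdorff. Sections of $q$ are always continuous. A point $b\in U$ is {\bf branching} if two distinct points over $b$ have no disjoint neighborhoods. It is {\bf escaping} if there is a section $s$ over a convex open $\Gamma\subset U$ with $b\in\partial\Gamma$, such that $s(c)$ has no cluster point in $S$ as $c\to b$.

Both notions are local and independent of coordinates. For the second one, note that $\Gamma$ contains a truncated open cone with vertex $b$, and that the image of such a cone under a diffeomorphism contains another one. The use of cones to exploit smooth homogeneity is borrowed from \cite{rss}.

\begin{lemma}\label{lemma:etale}
\begin{enumerate}[i)]
\item The branching points form a meager set.
\item If $S$ is Hausdorff, then the escaping points form a meager set.
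\item If $S$ is Hausdorff and there are no escaping points, then every point of $S$ over a segment $I\subset U$ lies on a section over $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $S$ by the images of countably many local sections $s_i$. The set where $s_i=s_j$ is open, so its boundary is nowhere dense. Every branching point lies in one of these boundaries, which gives i). For the rest, recall that when $S$ is Hausdorff, two sections over a connected set that agree at a point agree everywhere.

Let $b$ be escaping. We can shrink $\Gamma$ to $b+\Delta$, where $\Delta$ is an open $d$-simplex with rational vertices, one of them $0$. Pick a rational point $x\in b+\Delta$. The fibers of $q$ are countable, so there are countably many possible triples $(\Delta,x,s(x))$. It is enough to show that the set $A$ of escaping points that admit a given triple is nowhere dense.

Let $b,b'\in A$, with sections $s,s'$, and suppose that $b\in b'+\Delta$. The sections agree at $x$, hence on the convex set $(b+\Delta)\cap(b'+\Delta)$, which contains all the points of $b+\Delta$ close to $b$. Then $s(c)\to s'(b)$ as $c\to b$, a contradiction. Thus every $b'\in A$ is in the closure of an open set $b'+\Delta$ disjoint from $A$. So $A$ is dense in no ball, and ii) follows.

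For iii), let $s$ be a section over an open ball $D$ with $\overline D\subset U$. At each $b\in\partial D$ it has a cluster point. Take a section $s_b$ through this point over a small ball $D_b$ centered at $b$. The image of $s_b$ is open, so $s_b$ agrees with $s$ somewhere, and hence on all of $D_b\cap D$. If two of the balls $D_b$ meet then they meet inside $D$, so their sections agree on the overlap. Therefore $s$ extends to a larger concentric ball. It follows that every $y\in S$ lies on a section over any ball centered at $q(y)$ with closure in $U$. Finitely many steps of fixed length then cover $I$.
\end{proof}

We return to our submersion $\pi:E\to B$. Given a tube $\tau$ over a coordinate open $U$ and a compact manifold $K$, write $X=\Emb(K,|\tau|)$. Let $S(\tau,K)$ be the quotient of $X$ whose points are the path components of the fibers of $p:X\to U$. Thus a point over $b$ is an isotopy class of embeddings $K\to E_b$ that contain the fiber of $\tau$ in their interior.

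\begin{lemma}\label{lemma:classes}
The space $S=S(\tau,K)$ is second countable, and $S\to U$ is a local homeomorphism. If $S$ is Hausdorff and has no escaping points, then every $e\in X$ over an endpoint of a segment $I\subset U$ extends to a continuous section of $X$ over $I$.
\end{lemma}

\begin{proof}
Let $e,e'\in X$ be in the same class over $b$. We can join them by a finite chain of boxes in $X$, consecutive ones meeting over $b$, the first one being an arbitrarily small neighborhood of $e$. Since $p$ is open, consecutive boxes also meet over every $c$ near $b$, and so their slices over $c$ lie in a single class. This shows that the quotient map $X\to S$ is open. Hence $S$ is second countable, and each box $\mathcal N\times V$ in $X$ projects to an open of $S$ that is mapped homeomorphically onto $V$.

Identify $I$ with $[0,1]$, with $e$ over $0$. By Lemma \ref{lemma:etale} iii) there is a section $s$ of $S$ over $I$ starting at the class of $e$. Say that $t>0$ is {\it good} if some section of $X$ over $[0,t]$ starts at $e$ and ends in the class $s(t)$. In that case we can prescribe the endpoint within the class. Indeed, a section that ends in a box stays in it over some $[t-\epsilon,t]$, where it can be modified to end at any other point of the box over $t$. We repeat this along a chain of boxes.

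Every point of $I$ has an interval around it on which $s$ is represented by a section of $X$, contained in a box. If a point of such an interval is good then so are all the later ones, by concatenation. Small $t>0$ are good, using a box around $e$. Finitely many of these intervals cover $I$, so $t=1$ is good.
\end{proof}

A smooth map $\pi:E\to B$ is {\bf locally homogeneous} if for all $b,b'\in B$ there are open neighborhoods $V,V'$ and diffeomorphisms $\Phi:\pi^{-1}(V)\to\pi^{-1}(V')$ and $\phi:V\to V'$ such that $\pi\Phi=\phi\pi$ and $\phi(b)=b'$. No regularity of $\Phi$ as a function of $b,b'$ is assumed.

\begin{proposition}\label{prop:baire}
If the surjective submersion $\pi$ is locally homogeneous, then every $S(\tau,K)$ is Hausdorff and has no escaping points.
\end{proposition}

\begin{proof}
{\it Countably many models:} Apply Lemma \ref{lemma:basic} i) to an exhaustion of $E$ and extract countable subcovers of $B$. We get countably many tubes $\sigma^i$ over coordinate opens $V_i$, with fibers $K_i$, such that every compact subset of every fiber $E_b$ is enclosed by some $\sigma^i$ with $b\in V_i$. There are countably many compact manifolds $N$ up to diffeomorphism, and for each of them countably many isotopy classes of embeddings $N\to K_i^\circ$. Choosing a representative $f$ in each class, we get a countable family $\mathcal T$ of tubes $\sigma^i\circ(f\times\mathrm{id})$.

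Let $\tau$ be any tube with fiber $N$, defined near $b$. Choose $\sigma^i$ enclosing $\tau_b(N)$. For $c$ near $b$ we have $\tau_c=\sigma^i_c\circ f_c$, with $f_c$ a smooth family of embeddings, and $f_b$ is isotopic to some representative $f$. By isotopy extension with parameters, there is a smooth family $h_c$ of diffeomorphisms of $K_i$, equal to the identity near $\partial K_i$, such that $h_c\circ f=f_c$ for $c$ in a neighborhood $V$ of $b$. Extending $\sigma^i_ch_c(\sigma^i_c)^{-1}$ by the identity, we obtain a diffeomorphism of $\pi^{-1}(V)$ over $V$ that carries a tube $\tau'\in\mathcal T$ to $\tau$. Hence $S(\tau,K)\cong S(\tau',K)$ over $V$, for every $K$.

{\it The obstructions vanish:} Let $Z\subset B$ be the set of points that are branching for some $S(\tau,K)$. By the previous step we only need countably many pairs $(\tau,K)$, so $Z$ is meager by Lemma \ref{lemma:etale} i). On the other hand, a local isomorphism $(\Phi,\phi)$ carries $\tau$ to the tube $\Phi\circ\tau\circ(\mathrm{id}\times\phi^{-1})$, and induces an isomorphism over $\phi$ between the corresponding spaces $S$. By local homogeneity, $Z$ is either empty or all of $B$, and Baire's theorem rules out the latter. Thus every $S(\tau,K)$ is Hausdorff. Now Lemma \ref{lemma:etale} ii) applies to all of them, and the same argument shows that there are no escaping points.
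\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:bundle}
Every locally homogeneous smooth map $\pi:E\to B$ is a smooth fiber bundle.
\end{theorem}

\begin{proof}
We can assume $E\neq\emptyset$. By Sard's theorem there is a regular value, so by homogeneity $\pi$ is a surjective submersion, and Prop. \ref{prop:baire} applies. Working in a chart of $B$, we check the hypothesis of Thm. \ref{thm:segments}.

Let $I$ be a segment and let $C\subset E$ be compact. By Lemma \ref{lemma:basic} i) we can divide $I$ into finitely many segments, over each of which $C$ is enclosed by a tube. By induction it is enough to merge two of them. So let $\tau'$ and $\tau''$ be tubes enclosing $C$ over consecutive segments $I'$ and $I''$, with common endpoint $b$.

Take a compact domain $K\subset E_b$ whose interior contains the fibers of both tubes over $b$. By Lemma \ref{lemma:classes}, the inclusion $K\to E_b$ extends to a continuous section of $\Emb(K,|\tau'|)$ over $I'$, and also to one of $\Emb(K,|\tau''|)$ over $I''$. Together they form a continuous section of $\Emb(K,C)$ over $I'\cup I''$. Lemma \ref{lemma:smoothing} turns it into a tube that encloses $C$ over $I'\cup I''$.
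\end{proof}

Given a surjective submersion $\pi$, write $\Aut(\pi)$ for the closed subgroup of $\Diff(E)$ consisting of the diffeomorphisms that permute the fibers.

\begin{corollary}\label{cor:equivariant}
\begin{enumerate}[i)]
\item If an abstract group acts by diffeomorphisms on $E$ and $B$, transitively on $B$, then every smooth equivariant map $E\to B$ is a smooth fiber bundle.
\item If $\Aut(\pi)$ acts transitively on $B$, then its flows generate a group that is transitive on each component of $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map in i) is locally homogeneous, so Thm. \ref{thm:bundle} applies. In ii) it follows that $\pi$ is a bundle, and every fiber bundle has a complete Ehresmann connection \cite[Thm.3]{dh}. The horizontal lifts of compactly supported vector fields on $B$ are then complete, and so are the compactly supported vertical fields. Their flows lie in $\Aut(\pi)$ and they span every tangent space, so the group they generate has open orbits.
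\end{proof}

A foliation of a connected manifold $M$ is {\bf homogeneous} if its automorphisms act transitively on $M$. In that case the differentials of the basic functions define a second foliation, whose leaves are the fibers of a submersion $M\to W$ onto a Hausdorff manifold \cite[Thm.4.3]{mm}. This {\bf basic fibration} is known to be locally trivial when $M$ is compact or the foliation is transversely complete \cite{mm,mo}. It is equivariant for the automorphisms, so both assumptions can be dropped.

\begin{corollary}\label{cor:foliation}
The basic fibration of every homogeneous foliation is a smooth fiber bundle.
\end{corollary}

Finally, homogeneity in Thm. \ref{thm:bundle} cannot be weakened to a condition on individual fibers.

\begin{example}
Remove from $\R^2$ the lines $\R\times\Z$ and the point $(0,\frac12)$, and project onto the first coordinate. Every fiber is a countably infinite disjoint union of open intervals, so they are all diffeomorphic. The projection is not locally trivial at $0$, for the component lying in $\R\times(0,1)$ meets the fiber over $0$ in two intervals, and the nearby fibers in only one.
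\end{example}

\end{document}
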